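# A short proof of the structure theorem for unstable solidification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmeli and Kaminski characterized the nilpotent condensed anima that are local for solid homology, computed the localization of infinite loop anima, and constructed a spectral sequence for the homotopy groups of the localization. We give a short, direct proof of these results. The starting point is that a 1-connective spectrum with zero solidification has an acyclic infinite loop anima, because the lowest homology group of that anima is stable. This lets us construct the localization by solidifying $k$-invariants one at a time.

## 1. Introduction

Let $s$ denote solidification of condensed abelian groups, $\mathbb Ls$ its left derived functor, and $L_ps(A)$ the $p$-th homology of $\mathbb Ls(A)$. Let $E\mapsto E^\square$ denote solidification of condensed spectra. For a condensed anima $X$, put
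$$\mathcal H(X)=\mathbb Ls\,\mathbb Z[X].$$

A map is an *$\mathcal H$-equivalence* if $\mathcal H$ inverts it. A condensed anima $Y$ is *local* if $\operatorname{Map}(-,Y)$ inverts all $\mathcal H$-equivalences. As in Bousfield [B], a *localization* of $X$ is an $\mathcal H$-equivalence $X\to LX$ with local target. It is unique and functorial wherever it exists.

A pointed connected $X$ is *nilpotent* if each $\pi_nX$, $n\ge1$, has a finite filtration by $\pi_1X$-stable subgroups with trivial action on the factors. For $n=1$ this means a finite central series.

**Theorem** (Carmeli–Kaminski [CK]).

1. *A pointed connected nilpotent condensed anima $X$ is local if and only if*
$$\pi_1X\text{ has a finite central series with solid factors, and }\pi_nX\text{ is solid for all }n\ge2.\tag{$*$}$$
*For every nilpotent $X$, the anima $LX$ is connected and nilpotent, and it is $n$-connected if $X$ is.*

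2. *A pointed simply connected condensed anima is local if and only if its homotopy groups are solid. On pointed simply connected condensed anima, $L$ is the reflection onto those with solid homotopy groups.*

3. *For a 1-connective condensed spectrum $E$ there is a natural equivalence $L\Omega^\infty E\simeq\Omega^\infty E^\square$. In particular, for a condensed abelian group $A$ and $n\ge1$,*
$$LK(A,n)\simeq\Omega^\infty\mathbb Ls(A[n]),\qquad \pi_{n+p}LK(A,n)\cong L_ps(A).$$

4. *For pointed simply connected $X$ there is a natural strongly convergent spectral sequence of solid abelian groups*
$$E^2_{p,q}=L_ps(\pi_qX)\Longrightarrow\pi_{p+q}LX\qquad(p\ge0,\ q\ge2),$$
*with $d_r$ of bidegree $(-r,r-1)$. The filtration of $\pi_nLX$ is finite and is given by the images of $\pi_nL(\tau_{\ge q}X)$ for $2\le q\le n$.*

### The previous proof

The only previous proof I know is that of [CK]. It proceeds as follows.

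- Part 2 is proved first, by taking an abstract reflection onto the anima with solid homotopy groups and identifying it with $L$.
- A family of truncated reflections is used to show that $L$ preserves connectivity.
- Part 2 verifies a hypothesis of the general fibre lemma of Bachmann, Engelmann and Mattis [BEM, Theorem 4.3], which is then quoted.
- Part 3 is obtained by localizing every delooping, assembling the results into a spectrum with the fibre lemma, and checking a universal property.
- Sufficiency in part 1 uses relative Eilenberg–Mac Lane objects and gerbes with nonconstant band.
- Necessity in part 1, and part 4, follow by applying the fibre lemma to Postnikov and Whitehead towers.

### What is new

The contribution of this note is the proof. We show directly that $\Omega^\infty Q$ is acyclic when $Q$ is 1-connective and $Q^\square=0$ (Lemma 4). One pullback then shows that solidifying a $k$-invariant localizes its fibre (Proposition 5). All four parts follow from that proposition. Part 3 is the case where the $k$-invariant is defined on a point, part 1 is its iteration, and part 2 is a special case of part 1.

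This removes the separate simply connected argument, the auxiliary reflections, the general fibre lemma, the reassembly of a spectrum, and the gerbes. We do not even use the abstract existence of $L$, which follows from [HTT, 5.5.4.15–16], since we construct every localization we need. No result of [CK] or [BEM] is assumed.

The tools are classical. Localizing by induction on a Postnikov tower goes back to Sullivan [S] and Hilton–Mislin–Roitberg [HMR]. Lemma 1 is standard; see [Ha, Lemma 4.70] and [M, Lemma A.15]. Lemma 3 is a bar-construction form of Zeeman's comparison theorem [Z]. Several routine steps are as in [CK] and are reproved here: remarks (a) and (b) of §2, the filtration by invariants in Corollary 2, and the passage to the limit and the exact couple in §5.

## 2. Conventions and standard facts

We regard a condensed anima as a contravariant functor on extremally disconnected sets that takes finite disjoint unions to products, with the usual cardinal conventions [CS]. Limits, geometric realizations and homotopy groups are computed sectionwise. A pointed map of connected objects is *$d$-connected* if it is bijective on $\pi_j$ for $j<d$ and surjective on $\pi_d$.

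We also write $\pi_j$ for the homology of a complex. A complex or spectrum is *$m$-connective* if $\pi_j=0$ for $j<m$, and *solid* if all its $\pi_j$ are solid. We use three foundational results of Clausen and Scholze.

- **(S1)** [CS, Theorem 5.8] Solid abelian groups are closed under limits, colimits and extensions, and form a reflective subcategory of condensed abelian groups, with reflector $s$. Solid complexes form a reflective subcategory of the derived category. Its reflector $\mathbb Ls$ is exact and preserves connectivity.
- **(S2)** [CS, Theorem 6.2] The functors $s$ and $\mathbb Ls$ are symmetric monoidal, for the solidified tensor products on their targets.
- **(S3)** [A, §2.4] Solid spectra form a reflective subcategory of condensed spectra. Its reflector $(-)^\square$ is exact and preserves connectivity.

They have two formal consequences.

**(a)** *If $M$ is a solid abelian group, so is $\underline{\operatorname{Hom}}(P,M)$ for every condensed abelian group $P$.* Indeed, $\operatorname{Hom}(A,\underline{\operatorname{Hom}}(P,M))=\operatorname{Hom}(s(A\otimes P),M)$, and by (S2) this is unchanged on replacing $A$ by $sA$.

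**(b)** *For a complex $M$, regarded as a spectrum, $M^\square\simeq\mathbb LsM$.* Indeed, the forgetful functor from complexes to spectra has right adjoint $R(N)=\underline{\operatorname{Hom}}(H\mathbb Z,N)$. This is an iterated limit of shifts of $N$, so it is solid when $N$ is. For solid $N$ we therefore have
$$\operatorname{Map}_{\mathbb S}(\mathbb LsM,N)\simeq\operatorname{Map}_{\mathbb Z}(\mathbb LsM,RN)\simeq\operatorname{Map}_{\mathbb Z}(M,RN)\simeq\operatorname{Map}_{\mathbb S}(M,N).$$

For a map $f$ of condensed anima, let $C(f)$ be the cofibre of $\mathcal H(f)$. It is 0-connective. For pointed $X$, put $\widetilde{\mathcal H}(X)=C(*\to X)$, so that $\mathcal H(X)=\mathbb Z\oplus\widetilde{\mathcal H}(X)$. From now on $\otimes$ denotes the solid derived tensor product, which adds connectivities. By (S1) and (S2), $\mathcal H$ inherits the following properties from ordinary chains.

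- **(H1)** $\mathcal H$ preserves colimits, and $\mathcal H(X\times Y)\simeq\mathcal H(X)\otimes\mathcal H(Y)$.
- **(H2)** If $f$ is $d$-connected, then $C(f)$ is $(d+1)$-connective. In particular, $\widetilde{\mathcal H}(X)$ is 1-connective for connected $X$.
- **(H3)** For a solid complex $M$, we have $\operatorname{Map}(X,\Omega^\infty M)\simeq\operatorname{Map}(\mathcal H(X),M)$, and likewise for pointed maps and $\widetilde{\mathcal H}$.

By (H3), $K(A,n)$ is local when $A$ is solid. Local objects are closed under limits, by their definition.

## 3. Postnikov towers and sufficiency

Let $X$ be nilpotent, and choose filtrations of its homotopy groups as in the definition. List the factors as $A_0,A_1,\dots$, starting with those of $\pi_1X$ from the top down, then those of $\pi_2X$, and so on. Include at least one factor, possibly zero, in each degree. Let $d_i\ge1$ be the degree in which $A_i$ occurs, so that $d_i\to\infty$.

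**Lemma 1.** *There is a tower of pointed condensed anima under $X$ with*
$$X_0=*,\qquad X_{i+1}=\operatorname{fib}\bigl(k_i\colon X_i\to K(A_i,d_i+1)\bigr),$$
*such that $X\to X_i$ is $d_i$-connected. In particular, $X\simeq\lim X_i$.*

*Proof.* We arrange inductively that the fibre $F$ of $X\to X_i$ is connected, and that $\pi_*F$ maps isomorphically onto the part of $\pi_*X$ with factors $A_i,A_{i+1},\dots$. This holds for $i=0$.

Write $d=d_i$. Sectionwise, the relative Hurewicz theorem [Ha, Theorem 4.37] shows that the cofibre $X_i/X$ is $d$-connected, and that its $\pi_{d+1}$ is the group of $\pi_1X$-coinvariants of $\pi_dF$. The projection $\pi_dF\to A_i$ factors through these coinvariants. We thus obtain maps
$$X_i(S)/X(S)\to\tau_{\le d+1}\bigl(X_i(S)/X(S)\bigr)\to K(A_i(S),d+1),$$
natural in $S$. They define $k_i$ together with a nullhomotopy on $X$, and hence a lift $X\to X_{i+1}$.

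On fibres over $X_i$, this lift is the map $F\to K(A_i,d)$ that induces the projection on $\pi_d$. So the fibre of $X\to X_{i+1}$ is $\operatorname{fib}(F\to K(A_i,d))$, which has the required homotopy groups. ∎

**Corollary 2.** *A nilpotent $X$ satisfying $(*)$ is local. In particular, a simply connected $X$ with solid homotopy groups is local.*

*Proof.* By Lemma 1 and closure of local objects under limits, it suffices to choose the filtrations so that all $A_i$ are solid. For $\pi_1X$ this is the hypothesis. For $M=\pi_nX$ with $n\ge2$, put $M_0=0$ and
$$M_{j+1}=\ker\Bigl(M\to\underline{\operatorname{Hom}}(\mathbb Z[\pi_1X],M/M_j)\Bigr),\qquad x\mapsto(g\mapsto gx-x).$$
Thus $M_{j+1}/M_j$ is the subgroup of invariants of $M/M_j$. By (a), (S1) and induction, the $M_j$ and their successive quotients are solid. Also by induction, $M_j$ contains the $j$-th step of any increasing filtration that starts at $0$ and has trivial action on its factors. Hence $M_j=M$ for large $j$. ∎

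## 4. Solidifying a $k$-invariant

**Lemma 3.** *Let $B$ be pointed and simply connected. Let $f\colon X\to Y$ be a map over $B$, and let $f'\colon X'\to Y'$ be the induced map on fibres over the base point.*

1. *If $C(f')$ is $m$-connective, then so is $C(f)$, and $\pi_mC(f')\to\pi_mC(f)$ is an isomorphism.*
2. *The map $f$ is an $\mathcal H$-equivalence if and only if $f'$ is.*

*Proof.* Put $G=\Omega B$, which is connected. Since $B$ is connected, $X$ is the realization of the Čech nerve of $X'\to X$. This nerve is the bar construction $G^\bullet\times X'$, and the same holds for $Y$. By (H1), $C(f)$ is the realization of a simplicial object with $m$-connective terms
$$C_n=\mathcal H(G^n)\otimes C(f').$$
Hence $C(f)$ is $m$-connective, and $\pi_mC(f)$ is the coequalizer of the two face maps $\pi_mC_1\rightrightarrows\pi_mC_0$.

The degeneracy $C_0\to C_1$ is the inclusion of a summand whose complement $\widetilde{\mathcal H}(G)\otimes C(f')$ is $(m+1)$-connective. It is therefore an isomorphism on $\pi_m$, and both face maps are its inverse. So the coequalizer is $\pi_mC_0$, which proves (1).

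For (2), if $C(f')=0$, apply (1) for every $m$. If $C(f')\ne0$, apply (1) to the lowest degree in which it has homology. ∎

**Lemma 4.** *If $Q$ is a 1-connective condensed spectrum with $Q^\square=0$, then $\widetilde{\mathcal H}(\Omega^\infty Q)=0$.*

*Proof.* Put $Q_n=\Omega^\infty\Sigma^nQ$. The structure maps $\Sigma Q_n\to Q_{n+1}$ give a sequence
$$\widetilde{\mathcal H}(Q_0)\to\widetilde{\mathcal H}(Q_1)[-1]\to\widetilde{\mathcal H}(Q_2)[-2]\to\cdots.$$
Its colimit is zero. Indeed, by (H3), the space of maps from the colimit to a solid complex $M$ is
$$\lim_n\operatorname{Map}_*\bigl(Q_n,\Omega^\infty(M[n])\bigr)\simeq\operatorname{Map}_{\mathbb S}(Q,M)\simeq\operatorname{Map}_{\mathbb S}(Q^\square,M)\simeq *.$$

Suppose $\widetilde{\mathcal H}(Q_0)\neq0$, and let $m$ be the lowest degree in which it has homology. For $n\ge0$, regard $f\colon *\to Q_{n+1}$ as a map over the simply connected base $Q_{n+1}$. Then $f'$ is $Q_n\to *$, and $C(f')\to C(f)$ is the structure map $\widetilde{\mathcal H}(Q_n)[1]\to\widetilde{\mathcal H}(Q_{n+1})$. By Lemma 3(1) and induction, every term of the sequence is $m$-connective and every map is an isomorphism on $\pi_m$. So the colimit is nonzero, a contradiction. ∎

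**Proposition 5.** *Let $E$ be a 2-connective condensed spectrum, and put $B=\Omega^\infty E$ and $B^\square=\Omega^\infty E^\square$. Let $k\colon X\to B$ be a pointed map, and let $f\colon X\to Y$ be a localization. Then there is a commutative square of pointed maps*
$$\begin{array}{ccc}
X&\xrightarrow{\ k\ }&B\\
{\scriptstyle f}\big\downarrow&&\big\downarrow\\
Y&\xrightarrow{\ \ell\ }&B^\square,
\end{array}$$
*and the induced map $\operatorname{fib}(k)\to\operatorname{fib}(\ell)$ is a localization.*

*Proof.* The anima $B^\square$ is simply connected with solid homotopy groups, so it is local by Corollary 2. Hence $X\to B^\square$ extends over $f$ to a map $\ell$, and $\operatorname{fib}(\ell)$ is local.

The fibre of $B\to B^\square$ is $\Omega^\infty Q$, where $Q=\operatorname{fib}(E\to E^\square)$ is 1-connective and $Q^\square=0$. Factor $f$ as
$$X\xrightarrow{\ u\ }Y\times_{B^\square}B\xrightarrow{\ v\ }Y.$$

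On fibres over $B^\square$, the map $v$ induces the projection $\operatorname{fib}(\ell)\times\Omega^\infty Q\to\operatorname{fib}(\ell)$. This is an $\mathcal H$-equivalence by Lemma 4 and (H1). By Lemma 3(2), $v$ is an $\mathcal H$-equivalence. Since $f$ is one, so is $u$.

On fibres over $B$, the map $u$ induces $\operatorname{fib}(k)\to\operatorname{fib}(\ell)$. By Lemma 3(2) again, this is an $\mathcal H$-equivalence. ∎

## 5. Proof of the theorem

### Part 3

Apply Proposition 5 to the spectrum $\Sigma E$, with $X=Y=*$. It says that the natural map $\Omega^\infty E\to\Omega^\infty E^\square$ is a localization. For Eilenberg–Mac Lane objects, take $E=A[n]$ and use (b).

### Part 1

Sufficiency of $(*)$ is Corollary 2. Now let $X$ be any nilpotent condensed anima, with the tower of Lemma 1. Starting from $Y_0=*$, Proposition 5 gives a compatible tower of localizations $X_i\to Y_i$, where
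$$Y_{i+1}=\operatorname{fib}(Y_i\to Z_i),\qquad Z_i=\Omega^\infty\mathbb Ls(A_i[d_i+1]).$$
Each $Z_i$ is $d_i$-connected and has solid homotopy groups. Put $Y=\lim Y_i$, which is local.

*The map $X\to Y$ is a localization.* Each $Y_{i+1}\to Y_i$ is $d_i$-connected. So the homotopy groups of the tower stabilize, and $Y\to Y_i$ is $d_i$-connected. By (H2), for $j<d_i$ we can identify $\pi_j\mathcal H(X)\to\pi_j\mathcal H(Y)$ with the isomorphism $\pi_j\mathcal H(X_i)\to\pi_j\mathcal H(Y_i)$. Since $d_i\to\infty$, we obtain $Y=LX$.

*The anima $Y$ is connected and nilpotent, and satisfies $(*)$.* Since the homotopy groups and their $\pi_1$-actions stabilize, it suffices to prove this for each $Y_i$, by induction. As $Z_i$ is simply connected, $Y_{i+1}$ is connected. For $n\ge1$ there is an exact sequence
$$1\to\operatorname{coker}(\pi_{n+1}Y_i\to\pi_{n+1}Z_i)\to\pi_nY_{i+1}\to\ker(\pi_nY_i\to\pi_nZ_i)\to1.$$
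The group $\pi_1Y_{i+1}$ acts on the right term through $\pi_1Y_i$, hence nilpotently. It acts trivially on the left term, because $Y_{i+1}\to Y_i$ is pulled back from the path fibration of $Z_i$, whose total space is contractible. The left term is solid by (S1). The right term is $\pi_1Y_i$ for $n=1$ and is solid for $n\ge2$. Thus $\pi_1Y_{i+1}$ is a central extension of $\pi_1Y_i$ by a solid group, and the higher homotopy groups are solid with nilpotent action. This completes the induction.

If $X$ is local, then $X\simeq Y$, so $X$ satisfies $(*)$.

Finally, suppose $X$ is $n$-connected. Then $A_i=0$ whenever $d_i\le n$, so $Y_i=*$ for the first $i$ with $d_i=n+1$. Since $Y\to Y_i$ is $(n+1)$-connected, $Y$ is $n$-connected.

### Part 2

The characterization is the simply connected case of part 1, which also shows that $L$ preserves simple connectivity. For a pointed local $T$, the equivalence $\operatorname{Map}(LX,T)\simeq\operatorname{Map}(X,T)$ lies over $\operatorname{Map}(*,T)$. Taking fibres gives $\operatorname{Map}_*(LX,T)\simeq\operatorname{Map}_*(X,T)$, which is the universal property of the reflection.

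### Part 4

Put $F_q=L(\tau_{\ge q}X)$ and $G_q=LK(\pi_qX,q)$ for $q\ge2$. Then $F_2=LX$, and $F_q$ is $(q-1)$-connected by part 1. Proposition 5, with $E=(\pi_qX)[q]$, and part 3 show that $L$ takes the natural fibre sequence
$$\tau_{\ge q+1}X\to\tau_{\ge q}X\to K(\pi_qX,q)$$
to a fibre sequence
$$F_{q+1}\to F_q\to G_q.$$

All three terms are simply connected with solid homotopy groups. Their long exact sequences therefore form an exact couple of solid abelian groups, natural in $X$. Index its first page as
$$E^2_{p,q}=\pi_{p+q}G_q=L_ps(\pi_qX).$$
The differential $d_r$ maps a subquotient of $\pi_nG_q$ to a subquotient of $\pi_{n-1}G_{q+r-1}$, so it has bidegree $(-r,r-1)$.

The tower starts at $F_2=LX$, and $\pi_nF_q=0$ for $q>n$. Hence each position stabilizes at a finite page, and $E^\infty_{n-q,q}$ is the $q$-th graded piece of the finite filtration of $\pi_nLX$ by the images of the groups $\pi_nF_q$. This is strong convergence. ∎

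## References

[A] K. Aoki, *(Semi)topological K-theory via solidification*, arXiv:2409.01462.

[B] A. K. Bousfield, *The localization of spaces with respect to homology*, Topology 14 (1975), 133–150.

[BEM] T. Bachmann, A. Engelmann and K. Mattis, *Monadic resolutions for generalized spaces*, arXiv:2511.07064v1.

[CK] S. Carmeli and A. Kaminski, *Unstable solidification*, arXiv:2611.29337.

[CS] P. Scholze, *Lectures on condensed mathematics* (joint work with D. Clausen), 2019.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HMR] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[M] K. Mattis, *Unstable $p$-completion in motivic homotopy theory*, arXiv:2401.17848.

[S] D. Sullivan, *Genetics of homotopy theory and the Adams conjecture*, Ann. of Math. 100 (1974), 1–79.

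[Z] E. C. Zeeman, *A proof of the comparison theorem for spectral sequences*, Proc. Cambridge Philos. Soc. 53 (1957), 57–62.
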